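\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{obs}[thm]{Observation}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\trans}{\intercal}
\newcommand{\ox}{\overline{x}}
\newcommand{\Dual}{\mathrm{Dual}}
\newcommand{\Primal}{\mathrm{Primal}}

\title{A Short Proof for Online Covering with Convex Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the online covering problem
\[ \min\,\{f(x) \mid Ax\ge \mathbf 1,\ x\ge 0\}, \]
in which $f$ is convex with a monotone gradient and the rows of the non-negative matrix $A$ are revealed one at a time. Buchbinder, Chen, Gupta, Nagarajan and Naor gave a primal-dual algorithm whose guarantee depends on $A$ only through its row sparsity $d$. Their proof follows a process that lowers old dual variables whenever a dual constraint becomes tight.

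\medskip
We prove their theorem by writing down a dual solution directly. The dual variable of a row is proportional to the time spent on that row, counted from the moment when each of its variables has incurred a $1/(4d)$ fraction of its total cost so far. The value and the feasibility of this solution take one short calculation each. The primal algorithm is unchanged, and the factor $4\ln(1+2d^2)$ in the guarantee improves to less than $4\ln(4d)$.
\end{abstract}

\section{Introduction}

This paper is about the convex covering program
\begin{equation}\label{eq:P}
\min\,\{f(x)\ :\ Ax\ge\mathbf 1,\ x\ge 0\}
\end{equation}
and its Fenchel dual, the packing program
\begin{equation}\label{eq:D}
\max\,\{\mathbf 1^\trans y-f^\star(\mu)\ :\ A^\trans y\le\mu,\ y\ge 0\}.
\end{equation}
The matrix $A$ is non-negative, and each row has at most $d$ non-zero entries. The rows arrive online. An algorithm has to satisfy each new row at once, and may never lower a coordinate of $x$. The function $f$ is convex and non-decreasing, and its gradient is non-decreasing as well.

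The guarantees depend on how $f$ responds to scaling. Fix any $\delta>0$, and for $z\ge0$ with $f(z)>0$ let
\begin{equation}\label{eq:params}
\gamma(z)=\min_{\ell\,:\,\nabla_\ell f(z)>0}\frac{\nabla_\ell f(\delta z)}{\nabla_\ell f(z)},
\qquad
h(z)=(\delta z)^\trans\nabla f(\delta z)-f(\delta z).
\end{equation}
All infima and suprema over $z$ below range over such points. Buchbinder, Chen, Gupta, Nagarajan and Naor~\cite{BCGNN} gave two algorithms that maintain feasible solutions to both programs.
\begin{itemize}
\item Their main theorem~\cite[Theorem~2.4]{BCGNN} keeps $x$ and $\mu$ non-decreasing and lets $y$ move in both directions. It guarantees
\begin{equation}\label{eq:main}
\frac{\Dual}{\Primal}\ \ge\ \frac{\inf_z\gamma(z)}{4\ln(1+2d^2)}-\sup_z\frac{h(z)}{f(z)}.
\end{equation}
\item A variant~\cite[Corollary~2.7]{BCGNN} keeps $y$ non-decreasing too. If $\rho$ bounds the ratio of any two positive entries in the same column of $A$, it guarantees
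\begin{equation}\label{eq:mono}
\frac{\Dual}{\Primal}\ \ge\ \frac{\inf_z\gamma(z)}{2\ln(1+d\rho)}-\sup_z\frac{h(z)}{f(z)}.
\end{equation}
\end{itemize}
For linear $f$ we have $\gamma=1$ and $h=0$, so these are the familiar ratios $O(\log d)$ and $O(\log(d\rho))$. The difficulty in~\eqref{eq:main} is that $\rho$ does not appear in it.

We give a short proof of~\eqref{eq:main}, with $\ln(1+2d^2)$ replaced by the smaller number
\[ L=\frac{d}{d+1}\,\ln(4d). \]
The solutions $x$ and $\mu$ are those of~\cite{BCGNN}. Only the certificate $y$ is different. Like theirs, it is available at every moment of the run and depends only on the rows seen so far. For completeness we also prove~\eqref{eq:mono}.

\paragraph{Bibliographic Note:} The paper~\cite{BCGNN} was merged with concurrent work of Azar, Cohen and Panigrahi~\cite{ACP} and of Chan, Huang and Kang~\cite{CHK} into the conference paper~\cite{FOCS}. Our numbered references are to~\cite{BCGNN}.

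\subsection{Techniques and Paper Outline}

The primal algorithm runs in continuous time, and its cost is at most twice the elapsed time. It is therefore natural to make $y_i$ proportional to the time spent on row $i$. The load on the $j$th dual constraint is then governed by the logarithm of the factor by which $x_j$ has grown, and that factor can be as large as $d\rho$.

The remedy in~\cite{BCGNN} is to watch for tight dual constraints and, for each of them, to lower the positive dual variable with the largest coefficient. The analysis needs an exponential lower bound on $x_j$ that holds for every subset of the rows containing $j$ and survives the decreases~\cite[Claim~2.3]{BCGNN}. That bound is then used to compare the rates of decrease and increase.

In \S\ref{sec:alg} we replace both the process and its analysis by one rule. Let $C_j$ be the total cost incurred by raising $x_j$. \emph{Ignore the time in which $x_j$ is being raised and has cost less than $C_j/(4d)$.} A variable that is being raised incurs cost at rate at least $1/d$, so this removes at most $C_j/4$ units of time. In the remaining time the cost of $x_j$ grows by a factor of at most $4d$, which gives the logarithm. The entries of $A$ are never compared with one another.

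In \S\ref{sec:mono} we ignore no time at all and obtain~\eqref{eq:mono}. In \S\ref{sec:exist} we check that the primal algorithm is well defined even where the gradient vanishes; this point concerns the algorithm of~\cite{BCGNN} itself and is independent of the analysis. In \S\ref{sec:app} we work out the bound for $\ell_p$-norms.

\subsection{Related Work}

Buchbinder and Naor~\cite{BN} developed the online primal-dual method for covering and packing LPs. They also showed that a dependence on $\rho$ is unavoidable if $y$ may only increase. Gupta and Nagarajan~\cite{GN} obtained the ratio $O(\log d)$ for covering LPs by decreasing dual variables, and~\cite{BCGNN} streamlined their method and carried it over to convex objectives. Later work that builds on this framework includes~\cite{Thang,GLS,KMS}.

Several analyses do without the dual decrease, but prove different statements. The one in~\cite{ACP} is short, and our feasibility calculation is modelled on it. It integrates $dx_j/x_j$ from a fixed positive starting point, and its bound depends on the entries of $A$. The bounds in~\cite{CHK} are independent of the entries for polynomial objectives, but are not in terms of the row sparsity. Nagarajan and Shen~\cite{NS} handle sums of $\ell_q$-norms, with a dependence on $\rho$. For set cover, where $\rho=1$, there are short proofs using an entropy potential~\cite{BGMN} and using minimax and martingale inequalities~\cite{KMPS}.

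From~\cite{BCGNN} we take the primal rule, the bound on its cost, the choice of $\mu$ and the evaluation of $f^\star(\mu)$. That paper also suggests choosing the dual in hindsight, though it retains the decreasing process. Giving up on a cheap initial part of the run is reminiscent of the usual guess-and-double argument. What we have not seen elsewhere is the cut-off by accumulated cost, made separately for each variable, and the resulting proof of Claim~\ref{clm:key}.

\section{The General Framework}

Throughout, $f:\RR^n_+\to\RR_+$ is convex, non-decreasing and continuously differentiable,\footnote{A differentiable convex function on $\RR^n$ has a continuous gradient~\cite[Corollary~25.5.1]{Rock}, so this is no restriction compared with~\cite{BCGNN}.} and
\begin{equation}\label{eq:grad}
\nabla f(z)\le\nabla f(z')\qquad\text{whenever } 0\le z\le z'.
\end{equation}
We normalize $f(0)=0$.\footnote{Subtracting $f(0)$ shifts both objectives by the same constant. The proof in~\cite{BCGNN} uses this normalization tacitly, when it integrates the primal cost, and cannot do without it. Take $n=d=\delta=1$, let $f$ be $\max\{1,z\}$ smoothed on $[1-\eta,1+\eta]$, and present the row $x\ge1+\eta$. Their algorithm ends with $\Primal>1$ and $\Dual=O(\eta)$, while the right side of~\eqref{eq:main} is $1/(4\ln3)$.} Convexity then gives $f(z)\le z^\trans\nabla f(z)$, so the minimum in~\eqref{eq:params} is over a non-empty set. The rows of $A$ are non-zero, and $d\ge 1$ is an integer.

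The conjugate of $f$ is $f^\star(\mu)=\sup_{u}\{\mu^\trans u-f(u)\}$. If $\mu$ is the gradient of $f$ at some point, then this concave function of $u$ is stationary at that point, and hence is maximized there. Together with the definition of $\gamma$, this gives
\begin{equation}\label{eq:two}
f^\star(\nabla f(\delta z))=h(z)\qquad\text{and}\qquad \gamma(z)\,\nabla f(z)\le\nabla f(\delta z).
\end{equation}

\begin{lemma}[Weak duality]\label{lem:weak}
If $z$ is feasible for~\eqref{eq:P} and $(y,\mu)$ is feasible for~\eqref{eq:D}, then $\mathbf 1^\trans y-f^\star(\mu)\le f(z)$.
\end{lemma}
\begin{proof}
We have $\mathbf 1^\trans y\le y^\trans Az\le\mu^\trans z\le f(z)+f^\star(\mu)$.
\end{proof}

\subsection{The Algorithm}\label{sec:alg}

The algorithm starts from $x=0$. It has a clock $\tau$, which starts at $0$ and runs only while the current row is violated. Round $i$ is the time spent on row $i$. During that round we write $a_j=a_j(\tau)$ for $a_{ij}$, and call $j$ \emph{active} if $a_j>0$. A dot denotes a derivative in $\tau$.

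\medskip
\noindent\fbox{\begin{minipage}{0.96\linewidth}
\smallskip
{\bf Fractional Algorithm}
\begin{itemize}
\item {\bf Primal solution} (as in~\cite{BCGNN}). While $\sum_j a_jx_j<1$, raise every active $x_j$ so that
\begin{equation}\label{eq:rule}
\nabla_jf(x)\,\dot x_j=a_jx_j+\frac1d .
\end{equation}
Record the cost $c_j(\tau)=\int_0^\tau\nabla_jf(x)\,dx_j$ incurred by each variable.
\item {\bf Dual solution} at the current time $T$, with current point $\ox$.
\begin{itemize}
\item \emph{Discard} a moment $\tau\le T$ if some $j$ that is active at $\tau$ has $c_j(\tau)<c_j(T)/(4d)$. \emph{Keep} all other moments.
\item Let $k_i$ be the amount of time kept in round $i$, and set
\[ \mu=\nabla f(\delta\ox),\qquad y_i=\frac{\gamma(\ox)}{L}\,k_i \qquad (y=0\text{ if } f(\ox)=0). \]
\end{itemize}
\end{itemize}
\smallskip
\end{minipage}}
\medskip

Each row is satisfied at the end of its round. The vector $x$ never decreases, and by~\eqref{eq:grad} neither does $\mu$. For the analysis, fix the current time $T$ and write $w=\nabla f(\ox)$ and $C_j=c_j(T)$.

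\begin{obs}\label{obs:cost}
The costs have the following properties.
\begin{itemize}
\item[(a)] $\dot c_j=a_jx_j+1/d$ while $j$ is active, and $\dot c_j=0$ otherwise.
\item[(b)] $\sum_jC_j=f(\ox)\le2T$.
\item[(c)] $c_j(\tau)\le w_j\,x_j(\tau)$ for all $\tau\le T$.
\end{itemize}
\end{obs}
\begin{proof}
Part (a) restates~\eqref{eq:rule}. The equality in (b) is the chain rule. The inequality holds because $\sum_j\dot c_j\le\sum_ja_jx_j+d\cdot\frac1d\le2$. For (c), the integrand in the definition of $c_j$ is at most $w_j$ by~\eqref{eq:grad}.
\end{proof}

The next claim is the heart of the proof.

\begin{claim}\label{clm:key}
The kept times satisfy $\ \sum_ik_i\ge f(\ox)/4\ $ and $\ A^\trans k\le L\,w$.
\end{claim}
\begin{proof}
While $j$ is active, $c_j$ grows at rate at least $1/d$. So $j$ is active for at most $C_j/4$ units of time before $c_j$ reaches $C_j/(4d)$. Summing over $j$ and using (b),
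\[ \sum_ik_i\ \ge\ T-\sum_j\frac{C_j}{4}\ \ge\ \frac{f(\ox)}2-\frac{f(\ox)}4\ =\ \frac{f(\ox)}4 . \]

Now fix $j$. If $C_j=0$, then $j$ was active for no time and $(A^\trans k)_j=0$. Otherwise $w_j>0$ by (c). Since $a_jx_j\le1$ whenever the clock runs, (a) and (c) give
\[ \dot c_j\ \ge\ \frac{d+1}{d}\,a_jx_j\ \ge\ \frac{d+1}{d}\cdot\frac{a_j\,c_j}{w_j}. \]
Let $s$ be the first time at which $c_j=C_j/(4d)$. Every kept moment with $a_j>0$ lies in $[s,T]$, so
\[ \sum_ia_{ij}k_i\ \le\ \int_s^Ta_j\,d\tau\ \le\ \frac{d}{d+1}\,w_j\int_s^T\frac{\dot c_j}{c_j}\,d\tau\ =\ \frac{d}{d+1}\,w_j\ln(4d)\ =\ L\,w_j. \qedhere \]
\end{proof}

\begin{thm}\label{thm:main}
For every $\delta>0$ and at every time, the pair $(y,\mu)$ is feasible for~\eqref{eq:D}. Whenever $\Primal=f(\ox)$ is positive,
\begin{equation}\label{eq:point}
\frac{\Dual}{\Primal}\ \ge\ \frac{\gamma(\ox)}{4L}-\frac{h(\ox)}{f(\ox)} .
\end{equation}
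In particular,~\eqref{eq:main} holds.
\end{thm}
\begin{proof}
If $f(\ox)=0$, then $y=0$ is feasible. Otherwise, Claim~\ref{clm:key} and~\eqref{eq:two} give $A^\trans y\le\gamma(\ox)\,w\le\mu$ and
\[ \Dual=\frac{\gamma(\ox)}L\sum_ik_i-h(\ox)\ \ge\ \frac{\gamma(\ox)}{4L}\,f(\ox)-h(\ox). \]
Finally, $L\le\ln(1+2d^2)$, because $L=\ln2$ when $d=1$ and $4d\le2d^2$ when $d\ge2$.
\end{proof}

One may now optimize over $\delta$. Since $4d\le(1+d)^2$, we also have $4L\le8\ln(1+d)$, which gives the form of the bound stated in the introduction of~\cite{BCGNN}.

\subsubsection{Online Minimization}

Both terms of~\eqref{eq:point} are evaluated at the same point, and the primal rule does not involve $\delta$. Lemma~\ref{lem:weak} therefore yields the sharper bound of~\cite[Corollary~2.6]{BCGNN} with no further work, again with $L$ in place of $\ln(1+2d^2)$.

\begin{cor}\label{cor:min}
At the end of each round, either $f(\ox)=0$, or the optimum $\mathrm{OPT}$ of~\eqref{eq:P} on the rows seen so far satisfies
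\[ \frac{\mathrm{OPT}}{f(\ox)}\ \ge\ \sup_{\delta>0}\ \inf_z\left(\frac{\gamma(z)}{4L}-\frac{h(z)}{f(z)}\right). \]
\end{cor}

\subsection{Monotone Online Maximization}\label{sec:mono}

If $y$ must be non-decreasing, we keep all of the time. Let $t_i$ be the time spent so far in round $i$, and set
\[ \mu=\nabla f(\delta\ox),\qquad y_i=\frac{\inf_z\gamma(z)}{\ln(1+d\rho)}\,t_i . \]
Now $y_i$ grows during round $i$ and is fixed afterwards. The argument is essentially that of~\cite{BN,BCGNN}.

\begin{cor}
This dual solution is feasible at all times, and it satisfies~\eqref{eq:mono} whenever $f(\ox)>0$.
\end{cor}
\begin{proof}
If $f(\ox)=0$, then $T=0$ by Observation~\ref{obs:cost}, and $y=0$. Assume $f(\ox)>0$. Fix $j$ with $C_j>0$, since the other columns carry no load, and let $\alpha=\max_ia_{ij}$. The variable $x_j$ is raised only while $a_jx_j\le1$ and $a_j\ge\alpha/\rho$, so $\alpha\ox_j\le\rho$. While $j$ is active, (a) and (c) give
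\[ \frac{\dot c_j}{a_j}\ =\ x_j+\frac1{d\,a_j}\ \ge\ \frac{c_j}{w_j}+\frac1{d\alpha}. \]
Hence, using $C_j\le w_j\ox_j$ in the last step,
\[ \sum_ia_{ij}t_i\ \le\ \int_0^T\frac{\dot c_j\,d\tau}{c_j/w_j+1/(d\alpha)}\ =\ w_j\ln\Big(1+\frac{d\alpha\,C_j}{w_j}\Big)\ \le\ w_j\ln(1+d\rho). \]
By~\eqref{eq:two}, $A^\trans y\le\mu$ and $f^\star(\mu)=h(\ox)$. Together with $\sum_it_i=T\ge f(\ox)/2$, this gives~\eqref{eq:mono}.
\end{proof}

\subsection{Existence of the Primal Trajectory}\label{sec:exist}

The analysis applies to any trajectory that obeys~\eqref{eq:rule}. That one exists is taken for granted in~\cite{BCGNN}. We include a proof because $\nabla_jf$ may vanish, as it does at the origin for $f(x)=\|x\|_2^2$.

Consider a round with row $a$, support $S$ and starting point $x^0$, where $a^\trans x^0<1$. We use $\sigma=a^\trans x\in[a^\trans x^0,1]$ as the parameter. For $0<\varepsilon\le1$, let $v_j(x)=(a_jx_j+1/d)/(\nabla_jf(x)+\varepsilon)$ for $j\in S$ and $v_j=0$ otherwise, and consider
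\[ \frac{dx}{d\sigma}=\frac{v(x)}{a^\trans v(x)},\qquad \frac{d\tau}{d\sigma}=\frac1{a^\trans v(x)} . \]
Let $Q$ be the compact set of points $x\ge x^0$ that agree with $x^0$ outside $S$ and have $a^\trans x\le1$. On $Q$ the right-hand sides are continuous and bounded uniformly in $\varepsilon$. Indeed, for $j\in S$ we have $0\le dx_j/d\sigma\le1/a_j$ and $a^\trans v\ge a_j/(d+d\max_Q\nabla_jf)$. Extend them to $\RR^n$ by projecting onto $Q$. Peano's theorem gives a solution on the whole interval. It stays in $Q$, since it only raises coordinates in $S$ and has $a^\trans x=\sigma$.

By the Arzel\`a--Ascoli theorem, these solutions converge uniformly along some sequence $\varepsilon\to0$. The limit is a non-decreasing Lipschitz curve $(x(\sigma),\tau(\sigma))$ that ends with $a^\trans x=1$. For $j\in S$, each solution satisfies
\[ \int(\nabla_jf(x)+\varepsilon)\,dx_j=\int(a_jx_j+1/d)\,d\tau \]
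over every subinterval. The integrands and the monotone integrators converge uniformly, so the limit satisfies the same identity with $\varepsilon=0$. This is~\eqref{eq:rule} in integral form, and the algorithm follows this curve.

At countably many clock values, $x$ may move while $\tau$ stands still. The identity shows that such moves cost nothing. So $c_j$, integrated along the curve, is a Lipschitz function of $\tau$. Observation~\ref{obs:cost} holds with the same proof, with (a) valid for almost every $\tau$, which is all we used.

\section{Applications}\label{sec:app}

The applications in~\cite{BCGNN} use the framework through the guarantees proved above. We illustrate with the basic one.

\subsection{$\ell_p$-norm of Packing Constraints}

Here a non-negative matrix $B$ and an exponent $p\ge1$ are known in advance, and the goal is to minimize $\|Bx\|_p$ subject to the online covering constraints.

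\begin{thm}
This problem has a $4p\ln(4d)$-competitive online algorithm.
\end{thm}
\begin{proof}
Run the algorithm on $f(x)=\|Bx\|_p^p$, which satisfies~\eqref{eq:grad} and is homogeneous of degree $p$. Then $\gamma(z)=\delta^{p-1}$ and $h(z)=(p-1)\delta^pf(z)$. With $\delta=1/(4pL)$, the bound in Corollary~\ref{cor:min} is
\[ \frac{\delta^{p-1}}{4L}-(p-1)\delta^p=(4pL)^{-p}. \]
Taking $p$th roots gives the ratio $4pL\le4p\ln(4d)$.
\end{proof}

\end{document}
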